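# Splitting unconditional bases modulo inessential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every unconditional basis of a direct sum of two essentially incomparable quasi-Banach spaces splits. This applies whenever all operators from one summand to the other are strictly singular. We also prove that if a quasi-Banach space $X$ has a unique unconditional basis, then so do $X\oplus\ell_2$ and $X\oplus\mathcal T^{(2)}$, with no further assumption on $X$. Finally, $c_0(\ell_2)\oplus\ell_1(\ell_2)$ has a unique unconditional basis.

## 1. Introduction

Scalars are real or complex, and bases are semi-normalized. *Unique* means unique up to equivalence and permutation. An unconditional basis of $X\oplus Y$ *splits* if it can be partitioned into two subbases spanning spaces isomorphic to $X$ and $Y$. If every unconditional basis splits and both summands have unique unconditional bases, then so does $X\oplus Y$.

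### Previous results

* Extending [EW], Wojtaszczyk [W1, Theorem 2.1] proved splitting for Banach spaces when every operator $X\to Y$ is compact. He asked whether strict singularity suffices. Casazza, Kalton and Tzafriri [CKT] obtained an analogue for totally incomparable Banach spaces with unconditional bases, leaving that question open.
* Albiac, Ansorena and Wojtaszczyk [AAW, Theorem 4.1] proved splitting for $X\oplus U$, where $X$ is quasi-Banach and $U$ is a subprojective Banach space. They assume that $U$ and the Banach envelope $\widehat X$ are finite sums of sequence lattices separated by gaps in their upper and lower estimates. They also require a nontrivial upper estimate for $U$, and either that $X$ is natural or that $U$ has a nontrivial lower estimate.
* Albiac and Ansorena treated finite sums of $\ell_p$ spaces, $0<p\le\infty$ [AA1], and uniqueness for many anti-Euclidean sums [AA2]. In [AA3] they allowed the lattice estimates of Banach summands to touch, again by reduction to compactness. This gave uniqueness for $\ell_2\oplus\mathcal T^{(2)}$ and related sums. Here $\mathcal T^{(2)}$ is the 2-convexified Tsirelson space.

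### New results

Following González [G], call $X$ and $Y$ *essentially incomparable* if $I_X-ST$ is Fredholm for all operators $T:X\to Y$ and $S:Y\to X$. An operator $N$ on $Z$ is *inessential* if $I-SN$ is Fredholm for every operator $S$ on $Z$.

**Theorem A.** *Let $Z=X\oplus Y$ be a quasi-Banach space with an unconditional basis, and let $P$ be the projection onto $X$ along $Y$. The following are equivalent.*

1. *$X$ and $Y$ are essentially incomparable.*
2. *Every unconditional basis of $Z$ has a coordinate projection $P_A$ such that $P-P_A$ is inessential.*

*These conditions imply that every unconditional basis of $Z$ splits. They hold if every operator $X\to Y$ is strictly singular.*

This answers Wojtaszczyk's question, even without local convexity. The summands are not assumed to have bases.

**Corollary B.** *Let $X$ be a quasi-Banach space and $U$ a Banach space. Every unconditional basis of $X\oplus U$ splits in each of the following cases:*

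* *(a) $\widehat X$ and $U$ are essentially incomparable, for instance totally incomparable;*
* *(b) $X$ has a strongly absolute basis.*

*In particular, for $0<p<1$ and $d\in\mathbb N$, the space $H_p(\mathbb T^d)\oplus U$ has a unique unconditional basis for every Banach space $U$ that has one.*

The gap hypothesis of [AAW, Theorem 4.1] alone makes $\widehat X$ and $U$ totally incomparable [AAW, Proposition 4.6]. Thus (a) contains that theorem and removes all its other hypotheses.

The next two theorems allow the summands to share infinite-dimensional complemented subspaces.

**Theorem C.** *Let $Y$ be one of $c_0$, $\ell_1$, $\ell_2$, $\mathcal T^{(2)}$, $(\mathcal T^{(2)})^*$. If $X$ is any quasi-Banach space with a unique unconditional basis, then $X\oplus Y$ has a unique unconditional basis.*

This answers [AAW, Question 1.2] completely. It applies, for example, to the recent spaces of [AA4], which are not isomorphic to their squares.

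**Theorem D.** *Every unconditional basis of $c_0(\ell_2)\oplus\ell_1(\ell_2)$ splits. Hence this space has a unique unconditional basis.*

Of the four spaces listed as open at the end of [AAW], one was settled in [AA3]. Theorems C and D cover the other three. Two of those, $\ell_1(c_0)\oplus\ell_2$ and $c_0(\ell_1)\oplus\ell_2$, have totally incomparable summands and so also belong to the setting of [CKT]. We do not decide whether uniqueness passes to every direct sum.

## 2. Preliminaries

We equip quasi-Banach spaces with equivalent $p$-norms. Write $V\trianglelefteq W$ if $V$ is isomorphic to a complemented subspace of $W$. If also $V\simeq V\oplus V$, then $W\oplus V\simeq W$. Permutative equivalence of bases is denoted by $\sim$.

Let $Z$ have a normalized unconditional basis $\mathbf z=(z_n)_{n\ge1}$. For $A\subset\mathbb N$, write $\mathbf z_A$, $Z_A$ and $P_A$ for the subbasis, its closed span and the coordinate projection. The multiplier by $a\in\ell_\infty$ is $D_a$, and $\|D_a\|\le C\|a\|_\infty$. Matrix entries are $T_{mn}=z_m^*(Tz_n)$. When $Z=X\oplus Y$, the associated projections are $P$ and $Q=I-P$.

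Between spaces with separating duals, an operator is Fredholm exactly when it is invertible modulo finite-rank operators. The usual proofs show that the index is additive, locally constant and invariant under finite-rank perturbations. Spaces joined by a Fredholm operator of index zero are isomorphic. Also,
$$
I-ST\text{ is Fredholm}\iff I-TS\text{ is Fredholm}.\tag{1}
$$
Indeed, if $V$ inverts the first modulo finite rank, then $I+TVS$ inverts the second. So essential incomparability is symmetric.

The inessential operators form a two-sided ideal $\mathcal E$: the preimage of the Jacobson radical of $\mathcal L(Z)$ modulo finite-rank operators. A Neumann series shows that $\mathcal E$ is closed. If $N\in\mathcal E$, the path $I-tN$ shows that $I-N$ has index zero. We write $S\equiv T$ when $S-T\in\mathcal E$.

We use the spectral radius formula $\lim\|T^n\|^{1/n}=\max\{|\lambda|:\lambda\in\sigma(T)\}$, which holds in complex quasi-Banach algebras ([Ż]; see [KPR, Chapter 7]). Counting eigenvalues gives, on any finite-dimensional complex quasi-normed space,
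$$
|\operatorname{tr}T|\le\|T\|\operatorname{rank}T.\tag{2}
$$

**Lemma 2.1.** *Let $Z=X\oplus Y$. If $P_B|_Y:Y\to Z_B$ is Fredholm for some $B$, then $\mathbf z$ splits.*

*Proof.* Put $A=\mathbb N\setminus B$. We have
$$Y+Z_A=P_BY\oplus Z_A=Y\oplus PZ_A.$$
Thus $P_B|_Y:Y\to Z_B$ and $P|_{Z_A}:Z_A\to X$ both have closed range, kernel $Y\cap Z_A$, and cokernel isomorphic to $Z/(Y+Z_A)$. They are Fredholm of the same index $d$, and $-|B|\le d\le|A|$.

Moving one element from $A$ to $B$ lowers $d$ by one, and the opposite move raises it by one. After finitely many moves $d=0$, so $Z_A\simeq X$ and $Z_B\simeq Y$. ∎

## 3. Lifting idempotents to coordinate projections

The following is the main step.

**Proposition 3.1.** *Suppose $e\in\mathcal L(Z)$ satisfies*
$$
e^2\equiv e,\qquad eP_M\equiv P_Me\quad\text{for all }M\subset\mathbb N.\tag{3}
$$
*Then $e\equiv P_A$ for some $A$.*

Changes of sign are a classical tool in this subject; see [CKT]. Here we average only traces, so local convexity is not needed.

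It suffices to treat complex scalars, because a real operator is inessential if and only if its complexification is. One implication is immediate. The other follows by regarding the complexification as $Z\oplus Z$ and using the ring identity $\operatorname{rad}M_2(R)=M_2(\operatorname{rad}R)$.

Given $0=n_0<n_1<\cdots$, call the intervals $(n_{k-1},n_k]$ *blocks* and put $F_k=Z_{[1,n_k]}$. An operator is *triangular* if it leaves every $F_k$ invariant.

**Lemma 3.2.** *Let $N\in\mathcal E$ be triangular and let $\eta>0$.*

* *(a) For some $k$, the operator induced by $N$ on $Z/F_k$ has spectrum in $\{|\lambda|<\eta\}$.*
* *(b) The number of eigenvalues of $N|_{F_l}$ of modulus at least $\eta$, counted with algebraic multiplicity, is bounded independently of $l$.*
* *(c) $N_{nn}\to0$.*

*Proof.* Let $\Omega_k$ be the open set of $\lambda\ne0$ for which $\lambda I-N$ induces an invertible operator on $Z/F_k$. For $\lambda\neq0$ the induced operator is Fredholm of index zero. Hence
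$$
\lambda\in\Omega_k\iff(\lambda I-N)Z+F_k=Z.
$$
So the sets $\Omega_k$ increase. They cover $\mathbb C\setminus\{0\}$, because $(\lambda I-N)Z$ is closed of finite codimension and $\bigcup F_k$ is dense. Each contains $\{|\lambda|>\|N\|\}$. Compactness gives (a).

For $l\ge k$, the subspace $F_l/F_k$ of $Z/F_k$ is invariant. Thus (b) holds with bound $n_k$.

If (c) fails, choose an infinite set $M$ meeting each block at most once, with $\inf_{n\in M}|N_{nn}|>0$. The inessential operator $P_MNP_M$ has an upper triangular matrix in the ordinary sense. Its diagonal entries are the eigenvalues of its restrictions to the spaces $F_l$, contradicting (b). ∎

**Lemma 3.3.** *If $T$ commutes modulo $\mathcal E$ with all coordinate projections, then for a suitable choice of blocks there is a triangular $T'\equiv T$ with the same diagonal as $T$.*

*Proof.* Choose $h(n)\ge n$ so that $r_n=P_{(h(n),\infty)}Tz_n$ has norm at most $2^{-n}$. The series $\sum z_n^*\otimes r_n$ converges in operator norm to an element of $\mathcal E$. Subtract it from $T$ to obtain $T_0$.

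Choose the blocks so that $n_{k+1}>\max_{n\le n_k}h(n)$. Then $T_0F_k\subset F_{k+1}$. Let $G$ be the union of the even-numbered blocks. The operator
$$T'=P_GT_0P_G+P_{G^c}T_0P_{G^c}$$
has the required properties. ∎

**Lemma 3.4.** *If $f$ satisfies (3) and $f_{nn}\to0$, then $f\in\mathcal E$.*

*Proof.* We first replace $f$ by a projection. By Lemma 3.3, assume that $f$ is triangular. Compression to $Z_{(n_k,\infty)}$ is multiplicative on triangular operators and changes an operator only by finite rank. By Lemma 3.2(a), we may therefore assume that $N=f^2-f$ has spectral radius less than $1/4$. The series
$$
G=\sum_{j\ge0}\binom{-1/2}{j}(4N)^j
$$
converges. Its sum is triangular, commutes with $f$, and satisfies $G\equiv I$ and $G^2(I+4N)=I$. Since $(2f-I)^2=I+4N$, the operator
$$
q=\tfrac12\bigl(I+(2f-I)G\bigr)
$$
is a triangular projection with $q\equiv f$. Lemma 3.2(c), applied to $q-f$, gives $q_{nn}\to0$.

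It remains to show that $q$ has finite rank. Otherwise $r_k=\dim qF_k\to\infty$. Apply (2) to $D_aq|_{F_k}$, where $|a_n|=1$ and $a_nq_{nn}=|q_{nn}|$. This gives $\sum_{n\le n_k}|q_{nn}|\le Cr_k$. Since $q_{nn}\to0$,
$$
\sum_{n\le n_k}|q_{nn}|^2=o(r_k).\tag{4}
$$

For $\varepsilon\in\{-1,1\}^{\mathbb N}$ put
$$
N_\varepsilon=q-qD_\varepsilon qD_\varepsilon,\qquad
\tau_k(\varepsilon)=r_k^{-1}\operatorname{tr}(N_\varepsilon|_{F_k}).
$$
The operator $N_\varepsilon$ is triangular, and it is inessential by (3). Its restriction to $F_k$ has rank at most $r_k$. Thus the functions $\tau_k$ are uniformly bounded by (2). By Lemma 3.2(b), for each $\varepsilon$ and $\eta>0$,
$$|\tau_k(\varepsilon)|\le\eta+C(\varepsilon,\eta)/r_k.$$
Hence $\tau_k\to0$ pointwise. For independent uniform signs, bounded convergence gives $\mathbb E\tau_k\to0$.

On the other hand, (4) gives
$$
\mathbb E\tau_k
=1-\frac1{r_k}\,\mathbb E\sum_{m,n\le n_k}\varepsilon_m\varepsilon_nq_{mn}q_{nm}
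=1-\frac1{r_k}\sum_{n\le n_k}q_{nn}^2\longrightarrow1.
$$
This is a contradiction. ∎

*Proof of Proposition 3.1.* By Lemma 3.3, assume that $e$ is triangular. Let $M$ be an infinite set meeting each block at most once. Then $T=P_MeP_M$ has an upper triangular matrix and $T^2-T\in\mathcal E$. By Lemma 3.2(c), $e_{nn}^2-e_{nn}\to0$ along $M$. Every infinite set contains such an $M$, so this convergence holds along $\mathbb N$.

Put $A=\{n:|e_{nn}|\ge1/2\}$. Then $e_{nn}-1_A(n)\to0$. Both $P_{A^c}e$ and $P_A(I-e)$ satisfy the hypotheses of Lemma 3.4. Their difference is $e-P_A$. ∎

## 4. Theorem A and its first consequences

*Proof of Theorem A.* Assume condition 1, and let $R,S\in\mathcal L(Z)$. Then $I-PSQRP$ is Fredholm, and hence so is $I-SQRP$, by (1). Thus $QRP\in\mathcal E$, and by symmetry $PRQ\in\mathcal E$. It follows that $PR\equiv RP$. Proposition 3.1 now gives condition 2.

Conversely, assume condition 2. Fix a basis $\mathbf z$ and a set $A$ with $P\equiv P_A$. Extend $T:X\to Y$ by zero on $Y$, and put $V=I+T$, so that $V^{-1}=I-T$. Applying condition 2 to the basis $(Vz_n)$ gives a set $A'$ with
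$$P-T=V^{-1}PV\equiv P_{A'}.$$
So $P$ and $P-T$ commute modulo $\mathcal E$. Hence $T=TP-PT\in\mathcal E$, which gives condition 1.

To obtain splitting, let $P\equiv P_A$ and $B=A^c$. Then $P_AP+P_BQ\equiv I$ is Fredholm. It is the direct sum of $P_A|_X:X\to Z_A$ and $P_B|_Y:Y\to Z_B$. So the latter is Fredholm, and Lemma 2.1 applies.

Finally, suppose that $T:X\to Y$ is strictly singular and $S:Y\to X$ is bounded. Regard $R=STP$ as a strictly singular operator on $Z$. We check that $I-R$ is Fredholm without using local convexity.

Put $L_t=I-tR$ for $0\le t\le1$. Each $L_t$ is bounded below on some tail $Z_{(n,\infty)}$. Otherwise there is a normalized block sequence $(u_k)$ with $\|L_tu_k\|$ so small that $\|L_tu\|\le\|u\|/2$ on its span. Then $R$ is bounded below on that span, a contradiction.

By compactness of $[0,1]$, there are one tail $E$ and one $c>0$ such that $\|L_tu\|\ge c\|u\|$ for all $u\in E$ and all $t$. In particular, each $L_tE$ is closed.

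Suppose $L_sE$ has finite codimension and $L_tE$ does not. Riesz's lemma gives a sequence $(x_k)$ in the unit ball with $\operatorname{dist}(x_k-x_l,L_tE)\ge1/2$ for $k\ne l$. Since $Z/L_sE$ is finite-dimensional, for every $0<\eta<1$ there are $k\ne l$ and $u\in E$ with $\|x_k-x_l-L_su\|<\eta$. Then $\|u\|^p\le3c^{-p}$, so
$$2^{-p}\le\eta^p+3c^{-p}\|R\|^p|s-t|^p.$$
This is impossible when $|s-t|$ is below a fixed positive number. Starting from $t=0$, we conclude that $L_1E$ has finite codimension. Hence $I-R$, and therefore $I_X-ST$, is Fredholm. ∎

*Proof of Corollary B.* (a) Every operator $X\to U$ factors through $\widehat X$. Thus every composition $U\to X\to U$ is a composition $U\to\widehat X\to U$. Apply Theorem A.

(b) Strong absoluteness [KLW] means that the coefficient map $J$ satisfies, for every $\eta>0$,
$$
\|Jx\|_1\le\eta\|x\|+C_\eta\|Jx\|_\infty\qquad(x\in X).\tag{5}
$$
We claim that $JS:U\to\ell_1$ is compact for every $S:U\to X$. Otherwise, taking differences and a subsequence, we find a bounded sequence $(u_k)$ such that $(JSu_k)$ is a summable perturbation of a disjoint sequence with norms at least some $\delta>0$. The averages $v_m=m^{-1}\sum_{k\le m}u_k$ are bounded, since $U$ is Banach. But $\liminf\|JSv_m\|_1\ge\delta$ and $\|JSv_m\|_\infty\to0$, contradicting (5).

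Every $T:X\to U$ factors through $J$, because it maps the basis to a bounded sequence in a Banach space. So $TS$ is compact and $I_U-TS$ is Fredholm. Theorem A applies.

Lastly, $H_p(\mathbb T^d)$ has a strongly absolute basis [KLW], which is its unique unconditional basis [W2]. ∎

*Proof of Theorem C for $Y=c_0,\ell_1,\ell_2$.* If every operator $X\to Y$ is strictly singular, use Theorem A. Otherwise some $T:X\to Y$ is an isomorphism on an infinite-dimensional closed subspace $V$. By Pełczyński's lemma [LT, Proposition 2.a.2 of Volume I], $TV$ contains a copy of $Y$ complemented in $Y$. Hence $I_Y$ factors through $X$. It follows that $X\oplus Y\simeq X$, which has a unique unconditional basis. ∎

## 5. Large diagonals and Theorem D

For a Banach space $E$ with a normalized 1-unconditional basis $(e_j)$, let $E(\ell_2)$ be the completion of the finitely supported matrices under the norm
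$$\|h\|=\Big\|\sum_j\Big(\sum_n|h_{jn}|^2\Big)^{1/2}e_j\Big\|.$$
The next lemma adapts the square-function and median arguments of Casazza and Kalton [CK].

**Lemma 5.1.** *Let $Z$ be a Banach space, and let $u:Z\to E$ and $v:E\to Z$ satisfy $|(vu)_{nn}|\ge1/2$ for $n\in B$. Then, for some $a\in\mathbb N$, the basis $\mathbf z_B$ is equivalent to a complemented disjoint sequence in $(\bigoplus_j\ell_2^{aj})_E$. In particular, $Z_B\trianglelefteq E(\ell_2)$.*

*Proof.* Renorm $Z$ so that $\mathbf z$ is 1-unconditional. Krivine's inequality [LT, Theorem 1.f.14 of Volume II] states that operators between Banach lattices satisfy
$$\Big\|\Big(\sum|Tf_n|^2\Big)^{1/2}\Big\|\le C\|T\|\Big\|\Big(\sum|f_n|^2\Big)^{1/2}\Big\|.$$
Consequently, for any matrix $\theta$ with bounded entries, the maps
$$
\alpha\Big(\sum_{n\in B}b_nz_n\Big)=(\theta_{jn}u_{jn}b_n)_{j,n},
\qquad
\beta(h)=\sum_{n\in B}\Big(\sum_jv_{nj}h_{jn}\Big)z_n
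$$
are bounded between $Z_B$ and $E(\ell_2)$. For $\alpha$, apply the inequality to the vectors $b_nz_n$. For $\beta$, apply it to the columns of $h$.

Put $\mu_{jn}=|v_{nj}u_{jn}|$. Then $\sum_j\mu_{jn}\ge1/2$ for $n\in B$. Also $\sum_n\mu_{jn}\le C$, as is seen from $e_j^*(uD_bve_j)$ with $\|b\|_\infty\le1$.

For $n\in B$, let $j(n)$ be the least $j$ with $\sum_{i\le j}\mu_{in}\ge1/4$. Then
$$\#\{n\in B:j(n)\le j\}\le4Cj,\qquad \sum_{j\ge j(n)}\mu_{jn}>1/4.$$
Choose $|\theta_{jn}|\le4$, with finitely supported columns and vanishing unless $n\in B$ and $j\ge j(n)$, so that $\sum_j\theta_{jn}v_{nj}u_{jn}=1$ for $n\in B$. Then $\beta\alpha=I$. The vectors $\alpha z_n$ are disjoint, and together they use at most $4Cj$ positions in row $j$. ∎

*Proof of Theorem D.* Let $X=c_0(\ell_2)$ and $Y=\ell_1(\ell_2)$, and let $\mathbf z$ be an unconditional basis of $Z=X\oplus Y$. Put $A=\{n:|P_{nn}|\ge1/2\}$ and $B=A^c$. Then $|Q_{nn}|\ge1/2$ on $B$. Since $X(\ell_2)\simeq X$ and $Y(\ell_2)\simeq Y$, Lemma 5.1 gives
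$$Z_A\trianglelefteq X,\qquad Z_B\trianglelefteq Y.$$

In either $X$ or $Y$, let $\rho_k$ be the projection deleting the first $k$ copies of $\ell_2$. Every $T:X\to Y$ satisfies $\|T\rho_k\|\to0$. Otherwise $T$ maps a sequence equivalent to the $c_0$ basis to a sequence bounded away from zero, which is impossible because $Y$ contains no $c_0$. Applying this to the restriction of $T^*$ to the norming subspace $c_0(\ell_2)\subset Y^*$ gives $\|\rho_kT\|\to0$ as well.

Now $I_X=PP_A|_X+PP_B|_X$, and the second term factors through $Y$. For large $k$, its compression to $\rho_kX\simeq X$ has norm less than one. The compression of the first term is then invertible, so $X\trianglelefteq Z_A$. In the same way, $I_Y=QP_B|_Y+QP_A|_Y$ gives $Y\trianglelefteq Z_B$.

Since $X\simeq c_0(X)$ and $Y\simeq\ell_1(Y)$, Pełczyński's decomposition method yields $Z_A\simeq X$ and $Z_B\simeq Y$. Both summands have unique unconditional bases [BCLT]. ∎

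## 6. Adding a convexified Tsirelson space

Let $Y$ be $\mathcal T^{(2)}$ or its dual. Write $\mathbf t=(t_j)$ for its unit vector basis, and $\mathbf t_F$, $Y_F$, $\pi_F$ for subbases, their spans and coordinate projections. We use the following known facts, with an absolute constant $C$.

* **(T1)** If $I_1<I_2<\cdots$ are intervals, $f_i,g_i\in Y_{I_i}$ and $\|f_i\|\le\|g_i\|$, then $\|\sum f_i\|\le C\|\sum g_i\|$ [CS, Corollary II.5].
* **(T2)** Any $n$ normalized disjoint vectors in $Y_{[n,\infty)}$ are $C$-equivalent to the basis of $\ell_2^n$ (Casazza and Odell; see [CS, Chapter V]).
* **(T3)** Every subspace of $Y_{[n,\infty)}$ of dimension at most $n$ is $C$-isomorphic to a Hilbert space and $C$-complemented in $Y$ (Johnson; see [ACK], where this is deduced from (T2)).
* **(T4)** Every complemented semi-normalized disjoint sequence in $Y$ is permutatively equivalent to some $\mathbf t_L$ [CK, Section 5].
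* **(T5)** $Y$ has nontrivial type and a unique unconditional basis [BCLT, CS].

Facts (T1), (T2), (T4) and (T5) pass from $\mathcal T^{(2)}$ to its dual by duality. So all five hold for both $Y$ and $Y^*$.

We also use Kalton's theorem [K, Theorem 1.1]: a quasi-Banach space with separating dual whose Banach envelope has nontrivial type is locally convex.

### 6.1. Absorption

We first note that
$$
|F|\le a2^{\min F}\ \Longrightarrow\ \mathbf t_F\text{ is }C_a\text{-equivalent to an orthonormal basis}.\tag{6}
$$
By splitting $F$, assume $a=1$, and put $n=\min F$. Fact (T2) applies to $F\cap[2^n,\infty)$. The rest of $F$ is covered by the intervals $[2^sn,2^{s+1}n)$, $0\le s<n$. Applying (T2) within these intervals and then across them proves (6).

For $M=\{m_1<m_2<\cdots\}$, let $(\bigoplus E_i)_M$ denote the sum with norm $\|\sum\|x_i\|t_{m_i}\|$.

**Lemma 6.1.** *Let $M$ be infinite and let $a>0$.*

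* *(a) If $g:\mathbb N\to\mathbb N$ is strictly increasing and $g(k)\le a2^{m_k}$, then $(t_{m_{g(k)}})$ is equivalent to $(t_{m_k})$.*
* *(b) If $1\le d_i\le am_{i+1}$, the natural basis of $(\bigoplus\ell_2^{d_i})_M$ is equivalent to $\mathbf t_M$.*

*Proof.* (a) Put $k_1=1$, $k_{s+1}=g(k_s)+1$ and $K_s=[k_s,k_{s+1})$. By (6), the families $(t_{m_k})_{k\in K_s\cup K_{s+1}}$ are uniformly equivalent to orthonormal bases. Also $g(K_s)\subset K_s\cup K_{s+1}$. Hence $\sum_{k\in K_s}b_kt_{m_k}$ and $\sum_{k\in K_s}b_kt_{m_{g(k)}}$ have comparable norms, and both are supported in $[m_{k_s},m_{k_{s+2}})$. Apply (T1) separately to even and odd $s$.

(b) Put $g(i)=2+\sum_{l<i}d_l$. Then $i+1\le g(i)\le2+am_i^2$ and $d_i\le am_{g(i)}$. Group the indices $k\ge2$ into the intervals $[g(i),g(i+1))$. By (6) and (T1), the sequence $(t_{m_k})_{k\ge2}$ is equivalent to the natural basis of the sum of the spaces $\ell_2^{d_i}$ with respect to $(t_{m_{g(i)}})$. Now apply (a) to $g$ and to $k\mapsto k+1$. ∎

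In particular, for infinite $M$,
$$
\mathbf t_M\oplus\mathbf t_M\sim\mathbf t_M,\qquad
Y_M\oplus\Big(\bigoplus\ell_2^{d_i}\Big)_M\simeq Y_M
\quad(0\le d_i\le m_{i+1}).\tag{7}
$$
Thus $Y_M$ absorbs finite-dimensional summands, and a finite sum of operators factoring through $Y_M$ again factors through $Y_M$.

### 6.2. Two factorization lemmas

Put $J_k=[2^k,2^{k+1})$. Matrices on $Y_M$ refer to the basis $(t_{m_j})_j$.

**Lemma 6.2.** *Let $M$ be infinite and $T\in\mathcal L(Y_M)$. If $\liminf_k2^{-k}|\sum_{j\in J_k}T_{jj}|>0$, then the identity of $Y_M$ factors through $T$.*

*Proof.* There is $\delta>0$ such that, for all large $k$, at least $\delta2^k$ indices $j\in J_k$ satisfy $|T_{jj}|\ge\delta$. Choose $j_k$ uniformly among them, independently for different $k$. For $l<k$, (T2) for $Y$ and $Y^*$ and the Cauchy–Schwarz inequality give
$$\mathbb E\bigl(|T_{j_kj_l}|+|T_{j_lj_k}|\bigr)\le C2^{-k/2}.$$
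So some choice satisfies $\sum_{k\ne l}|T_{j_kj_l}|<\infty$. Discard finitely many $k$ to make this sum less than $\delta$. The compression of $T$ to the span of the remaining vectors $t_{m_{j_k}}$ is then invertible. This span is isomorphic to $Y_M$ by Lemma 6.1(a). ∎

**Lemma 6.3.** *Let $\mathbf z$ be an unconditional basis of a quasi-Banach space $Z=X\oplus Y$, and put $A=\{n:|P_{nn}|\ge1/2\}$. If $M$ is infinite and $Y_M\trianglelefteq Z_A$, then $Y_M\trianglelefteq X$.*

*Proof.* Take $\alpha:Y_M\to Z_A$ and $\beta:Z_A\to Y_M$ with $\beta\alpha=I$. Multiplying $P_AP|_{Z_A}$ by a bounded diagonal operator gives $G\in\mathcal L(Z_A)$ which factors through $X$ and has $G_{nn}=1$. For $a,b\in\ell_\infty(A)$, set
$$\phi_k(a,b)=\sum_{j\in J_k}(\beta D_aGD_b\alpha)_{jj}.$$
Then $|\phi_k(a,b)|\le C2^k\|a\|_\infty\|b\|_\infty$. Here and below, constants do not depend on $k$.

Fix $k$. Put $\Pi=\alpha\pi_{\{m_j:j\in J_k\}}\beta$ and $c_{rn}=\Pi_{nr}G_{rn}$. For finitely supported $a,b$ we have $\phi_k(a,b)=\sum_{r,n}c_{rn}a_rb_n$. Maximizing over $b$ and averaging over signs $a$, Khintchine's inequality gives
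$$\sum_n\Big(\sum_r|c_{rn}|^2\Big)^{1/2}\le C2^k.$$
Moreover $\sum_rc_{rn}a_r=(\Pi D_aG)_{nn}$, so $\sum_r|c_{rn}|\le C$ for each $n$. Together these estimates give $\sum_{r,n}|c_{rn}|^2\le C2^k$. Also,
$$\sum_nc_{nn}=\sum_n\Pi_{nn}=\sum_{j\in J_k}(\beta\alpha)_{jj}=2^k.$$

Let $\varepsilon$ be a sequence of independent uniform signs. Truncating it and using bounded convergence, we obtain
$$
\mathbb E|\phi_k(\varepsilon,\varepsilon)-2^k|^2=\sum_{r<n}|c_{rn}+c_{nr}|^2\le C2^k.
$$
Therefore $\sum_k\mathbb E|2^{-k}\phi_k(\varepsilon,\varepsilon)-1|^2<\infty$, and $2^{-k}\phi_k(\varepsilon,\varepsilon)\to1$ almost surely. For such an $\varepsilon$, apply Lemma 6.2 to $\beta D_\varepsilon GD_\varepsilon\alpha$, which factors through $X$. ∎

### 6.3. Correcting an operator to an isomorphism

**Lemma 6.4.** *Let $L\subset\mathbb N$, and let $R:Y\to Y_L$ and $S:Y_L\to Y$ be operators. Let $M=\{1=m_1<m_2<\cdots\}$, $I_i=[m_i,m_{i+1})$ and $W=Y_M$. Suppose that the compressions of $I-SR$ to $Y_{I_i}$, and of $I-RS$ to $Y_{I_i\cap L}$, are each the sum of an operator of norm at most $1/2$ and one of rank at most two.*

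*Then there is an isomorphism $\Theta:Y\oplus W\to Y_L\oplus W$ such that $\Theta-(R\oplus I_W)$ factors through $W$.*

*Proof.* Write $E_i=Y_{I_i}$, $E_i'=Y_{I_i\cap L}$ and $\pi_i=\pi_{I_i}$. Let $R_i:E_i\to E_i'$ and $S_i:E_i'\to E_i$ be the compressions of $R$ and $S$. By (T1), $Y=(\bigoplus E_i)_M$ and $Y_L=(\bigoplus E_i')_M$ with equivalent norms. In particular, $\Delta=\bigoplus R_i$ is bounded.

*Step 1: $R-\Delta$ factors through $W$.* The operators $\pi_iR\pi_{[1,m_i)}$ and $\pi_{[1,m_i)}R\pi_i$ have rank less than $m_i$. Apply (T3) to the range of the first and to the range of the adjoint of the second. This gives uniformly bounded projections $\sigma_i,\rho_i$ on $E_i$, with uniformly Euclidean ranges of dimension less than $m_i$, such that
$$\sigma_i\pi_iR\pi_l=\pi_iR\pi_l,\qquad \pi_lR\rho_i\pi_i=\pi_lR\pi_i\qquad(l<i).$$
By (7), $\sigma=\bigoplus\sigma_i$ and $\rho=\bigoplus\rho_i$ factor through $W$. Since $(I-\sigma)(R-\Delta)(I-\rho)=0$, so does $R-\Delta$.

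*Step 2: inverting the blocks.* Call a sequence of operators *Hilbertian* if its terms factor through Hilbert spaces with uniformly bounded factors. Such sequences are stable under addition and under composition with bounded sequences. On $E_i$,
$$
I-S_iR_i=\pi_i(I-SR)\pi_i+\pi_iS\pi_{[1,m_i)}R\pi_i+\pi_iS\pi_{[m_{i+1},\infty)}R\pi_i.
$$
The second term has rank less than $m_i$ and range in $Y_{[m_i,\infty)}$. In the third term, the factor $\pi_{[m_{i+1},\infty)}R\pi_i$ has rank less than $m_{i+1}$. By (T3), both terms form Hilbertian sequences.

The hypothesis and a Neumann series now show that $(S_iR_i)$ has a bounded inverse modulo Hilbertian sequences. The same argument applies to $(R_iS_i)$. So $(R_i)$ has both a left and a right inverse modulo Hilbertian sequences. Hence there is a bounded sequence $V_i:E_i'\to E_i$ such that both $(I-V_iR_i)$ and $(I-R_iV_i)$ are Hilbertian.

*Step 3: constructing $\Theta$.* Write $I-V_iR_i=\beta_i\alpha_i$, with uniformly bounded factors through Hilbert spaces $H_i$. We may assume $\dim H_i\le\dim E_i<m_{i+1}$. The map $\iota_i=(R_i,\alpha_i):E_i\to E_i'\oplus H_i$ has left inverse $\lambda_i(y,h)=V_iy+\beta_ih$.

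The projections $I-\iota_i\lambda_i$ form a Hilbertian sequence: one matrix entry is $I-R_iV_i$, and the others have domain or codomain $H_i$. Their ranges $K_i$ are therefore uniformly Euclidean. Also $\dim K_i\le\dim H_i$, since $\dim E_i'\le\dim E_i$. The maps
$$E_i\oplus K_i\to E_i'\oplus H_i,\qquad(y,k)\mapsto\iota_iy+k,$$
are isomorphisms, uniformly bounded together with their inverses.

Summing them gives an isomorphism $Y\oplus K\to Y_L\oplus H$ whose $Y\to Y_L$ entry is $\Delta$, where $K=(\bigoplus K_i)_M$ and $H=(\bigoplus H_i)_M$. Add $I_W$ and use $K\oplus W\simeq W\simeq H\oplus W$, which holds by (7). We obtain an isomorphism $\Theta:Y\oplus W\to Y_L\oplus W$ with the same entry $\Delta$. By Step 1, all four entries of $\Theta-(R\oplus I_W)$ factor through $W$. ∎

**Lemma 6.5.** *Let $\Phi:X_1\oplus Y_1\to X_2\oplus Y_2$ be an isomorphism of quasi-Banach spaces whose $Y_1\to Y_2$ entry is $R$. If $R+uv$ is invertible for some $v:Y_1\to W$ and $u:W\to Y_2$, then $X_1\oplus W\simeq X_2\oplus W$.*

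*Proof.* The map
$$(x,y,w)\mapsto\bigl(\Phi(x,y)+u(w+vy),\ w+vy\bigr)$$
is an isomorphism from $X_1\oplus Y_1\oplus W$ onto $X_2\oplus Y_2\oplus W$. Its $Y_1\to Y_2$ entry is the invertible operator $R+uv$. The Schur complement of that entry is the required isomorphism. ∎

### 6.4. Completion of the proof of Theorem C

Let $\mathbf x$ be the unique unconditional basis of $X$, and let $\mathbf z$ be any unconditional basis of $Z=X\oplus Y$. We show that $\mathbf z\sim\mathbf x\oplus\mathbf t$. Put $A=\{n:|P_{nn}|\ge1/2\}$ and $B=A^c$.

*Step 1: identifying $\mathbf z_B$.* The image of $\mathbf z$ is an unconditional basis of $\widehat Z=\widehat X\oplus Y$, and the projection onto $Y$ has the same matrix as $Q$. By Lemma 5.1, Lemma 6.1(b) with $M=\mathbb N$, and (T4), the image of $\mathbf z_B$ is permutatively equivalent to some $\mathbf t_L$.

Since $Z_B$ is complemented in $Z$, its Banach envelope is isomorphic to $Y_L$. By (T5) and Kalton's theorem, $Z_B$ is locally convex. Thus $\mathbf z_B\sim\mathbf t_L$, and we identify $Z_B$ with $Y_L$.

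*Step 2: choosing intervals.* Put $R=P_B|_Y$ and $S=Q|_{Z_B}$. Define operators on $Y$ by
$$T_1=I-SR,\qquad T_2=(I-RS)\pi_L.$$
Here $T_1=QP_A|_Y$ factors through $Z_A$. Since $I-RS=P_BP|_{Z_B}$, the operator $T_2$ factors through $X$.

Set $m_1=1$. Given $m_i$, let $m_{i+1}$ be the least $m>m_i$ such that
$$\max_{s=1,2}\|\pi_{[m_i,m)}T_s\pi_{[m_i,m)}\|>1/2.$$
Suppose that at some stage no such $m$ exists. Then both $T_s$ are finite-rank perturbations of operators of norm at most $1/2$. So $SR$ and $RS$ are Fredholm, and hence so is $R$. By Lemma 2.1, $\mathbf z$ splits, and we are done.

Otherwise put $M=\{m_i:i\ge1\}$, $I_i=[m_i,m_{i+1})$ and $W=Y_M$. Deleting the last row and column of $\pi_{I_i}T_s\pi_{I_i}$ leaves an operator of norm at most $1/2$. Thus Lemma 6.4 applies. Apply Lemma 6.5 to the identity map
$$X\oplus(Y\oplus W)\to Z_A\oplus(Z_B\oplus W),$$
whose lower right entry is $R\oplus I_W$. The two lemmas give
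$$
Y\oplus W\simeq Z_B\oplus W,\qquad X\oplus W\simeq Z_A\oplus W.\tag{8}
$$

*Step 3: absorbing $W$.* Partition $M=M_1\sqcup M_2$ so that $\|\pi_{I_i}T_s\pi_{I_i}\|>1/2$ whenever $m_i\in M_s$. If one of these sets is finite, replace it by the empty set. With $W_s=Y_{M_s}$, we still have $W\simeq W_1\oplus W_2$, by (7).

Suppose $M_s$ is infinite. For $m_i\in M_s$, choose unit vectors $f_i\in Y$ and $f_i^*\in Y^*$, supported in $I_i$, with $f_i^*(T_sf_i)>1/2$. By (T1), the maps
$$t_{m_i}\mapsto f_i,\qquad f\mapsto\sum_{m_i\in M_s}f_i^*(f)t_{m_i}$$
are bounded between $W_s$ and $Y$. Composing them with $T_s$ gives an operator on $W_s$ whose diagonal entries exceed $1/2$. By Lemma 6.2, $I_{W_s}$ factors through $T_s$.

It follows that $W_1\trianglelefteq Z_A$ and $W_2\trianglelefteq X$. Lemma 6.3 also gives $W_1\trianglelefteq X$. By (7),
$$
X\oplus W_1\simeq X\simeq X\oplus W_2,\qquad Z_A\oplus W_1\simeq Z_A,\qquad Y\oplus W\simeq Y.\tag{9}
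$$
If $m_i\in M_2$, then $I_i\cap L\ne\emptyset$. So by (T1), $\mathbf t_{M_2}$ is equivalent to a subbasis of $\mathbf t_L$. Using (7) again,
$$
\mathbf z_B\oplus\mathbf t_{M_2}\sim\mathbf z_B.\tag{10}
$$

*Step 4: using uniqueness.* Relations (8)–(10) give
$$Y\simeq Z_B\oplus W_1,\qquad X\simeq X\oplus W_1,\qquad X\simeq Z_A\oplus W_2.$$
Since $X$ and $Y$ have unique unconditional bases,
$$\mathbf t\sim\mathbf z_B\oplus\mathbf t_{M_1},\qquad
\mathbf x\sim\mathbf x\oplus\mathbf t_{M_1},\qquad
\mathbf x\sim\mathbf z_A\oplus\mathbf t_{M_2}.$$
Combining these with (10), we conclude that
$$
\mathbf x\oplus\mathbf t
\sim\mathbf x\oplus\mathbf t_{M_1}\oplus\mathbf z_B
\sim\mathbf x\oplus\mathbf z_B
\sim\mathbf z_A\oplus\mathbf t_{M_2}\oplus\mathbf z_B
\sim\mathbf z.\qquad∎
$$
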